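\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Optimal $\ell_2$ Gain of Output-Feedback Adaptive Control with $N$ Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies output-feedback control of a plant that is one of $N$ known linear models of arbitrary order, under adversarial input and measurement disturbances. Each model, if identified in advance, can be controlled with $\ell_2$ gain $\gamma$. The general guarantees available for a single adaptive controller are exponential in $N$. We first prove that no controller can guarantee a gain below $(\gamma/4)^{\log_2N}$. We then construct a controller with gain at most $(8\gamma)^{(1+o(1))\log_2N}$. The optimal gain is therefore polynomial in $N$, of degree $\log_2\gamma$ up to an additive constant. The controller combines a bank of residual tests, a weighted majority rule, and a probing signal. Finally, we determine the cost of unmodeled dynamics of small relative size $\epsilon$: for fixed $\gamma>4$, the logarithm of the optimal gain is of order $\log N+\epsilon^2N$.
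\end{abstract}

\begin{IEEEkeywords}
Multiple-model adaptive control, output feedback, residual generator, dual control, robust control
\end{IEEEkeywords}

\section{Introduction}

A controller often has to operate a plant that is known only up to a finite list of models. The list may describe operating points, fault patterns, or a grid of parameter values, and it can be long. Until the controller has found out which model is correct, the signals in the loop may grow. This paper asks how the unavoidable growth depends on the number $N$ of models when only noisy outputs are measured.

The classical solution is to switch among candidate controllers \cite{cusumano,morse96,anderson,hespanha}. Explicit gain bounds for switching schemes are given in \cite{morse98,french,buchstaller}. In these analyses each wrong candidate may cause a transient that multiplies the signals by a constant. For plants of unrestricted order, this leads to bounds that are exponential in $N$. The localization method \cite{localization} discards many models per switch, but it relies on structural assumptions on the model class. Minimax adaptive control \cite{rantzer,kjellqvist} characterizes the optimal gain through a dynamic game and gives certificates for particular model lists. It does not say how that gain scales with $N$.

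Recent work has returned to the size of the transient. Li et al.\ obtain stability and regret bounds with a term exponential in the number of nonstabilizing candidates, and ask whether the structure of the candidates can be used to reduce it \cite{li}. For partially observed linear systems, Sun and Jadbabaie identify the matching controller in $O(\alpha\,\mathrm{polylog}\,N)$ steps, where $\alpha\le N$ is the independence number of a graph on the candidates \cite{sun1,sun2}. Nakamura et al.\ obtain regret $O(\sqrt{T\log N})$ when the realized disturbance effects are revealed \cite{nakamura}. For fully actuated plants with measured state, the optimal gain is exponential in the state dimension \cite{chenhazan,chen}, and \cite{chen} lists partial observation as an open direction. To our knowledge, it has remained open whether the gain of output-feedback adaptive control must be exponential in $N$.

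In this paper, we answer this question and determine the growth rate. Suppose that each model admits a linear controller with closed-loop gain $\gamma$. We prove that the best gain that one adaptive controller can guarantee is $\gamma^{(1+o(1))\log_2N}$ as $N,\gamma\to\infty$. The upper bound does not depend on the order of the models or on the number of inputs and outputs. It needs no bound on the disturbance and no assumption of excitation, minimum phase, or separation between models. The lower bound holds already for stable time-invariant models. We also show that a polynomial gain can tolerate unmodeled dynamics of relative size $\epsilon$ exactly when $\epsilon=O(\sqrt{\log N/N})$. Thus an exponential gain is necessary if the robustness margin is to be independent of $N$.

Our starting point is the attack-resilient estimator of Nakahira and Mo \cite{nakahira}. That estimator runs one residual test per hypothesis and shows that any two hypotheses that pass must be close along the data. It then fuses all of them, so that its $\mathcal H_\infty$ error depends only logarithmically on their number. We carry this idea from estimation to control. Fusion by averaging is no longer available, because an average of controllers need not stabilize any model. We instead follow the model that stays close to a majority for the longest time, and add a probe that splits the models once no such majority exists. Probing goes back to dual control \cite{feldbaum}, and probing in epochs of growing scale is used in \cite{chen}. Our counting argument adapts the halving algorithm \cite{littlestone} and the fixed-share update \cite{herbster}.

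\section{Preliminary}

\subsection{Notations}
Signals are vector sequences indexed by $t=0,1,\dots$, and are zero at negative times. The Euclidean norm is $|\cdot|$, and $e_j$ is the $j$th standard basis vector. We write
\[
\|x\|_t=\Big(\sum_{s\le t}|x(s)|^2\Big)^{1/2},\qquad
\dist_t(x,X)=\inf_{x'\in X}\|x-x'\|_t .
\]
For finitely supported signals, $\|\cdot\|$, $\langle\cdot,\cdot\rangle$, and $\dist$ refer to the $\ell_2$ inner product. A map between signals is \emph{causal} if its output at time $t$ depends only on inputs up to $t$. It is \emph{strictly causal} if that output depends only on inputs before $t$.

\subsection{Linear Systems and Residuals}
A \emph{model} is a strictly causal linear map $P$ with $m\ge1$ inputs and $l\ge1$ outputs. It may be unstable, time-varying, or infinite-dimensional. Let $C$ be a causal linear controller, and consider the loop
\[
y=P(u-d_u)+d_y,\qquad u=Cy .
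\]
With $z=(u,y)$ and $d=(d_u,d_y)$, its solution is $z=Hd$, where
\begin{equation}\label{eq:H}
H=\begin{bmatrix}C\\ I\end{bmatrix}(I-PC)^{-1}\begin{bmatrix}-P& I\end{bmatrix}.
\end{equation}
The inverse exists and is causal because $PC$ is strictly causal. We call $P$ \emph{$\gamma$-stabilizable} if some $C$ gives $\|Hd\|_t\le\gamma\|d\|_t$ for all $d$ and $t$. For linear time-invariant (LTI) systems this is the standard condition $\|H\|_\infty\le\gamma$.

Let $G=\{(u,Pu)\}$ and $K=\{(Cy,y)\}$ be the graphs of the model and of the controller. The map $H$ is the projection onto $K$ along $G$ \cite{doyle}, so $\gamma\ge1$. Applied to the measured data $z$, it serves as a residual generator.

\begin{lemma}\label{lem:res}
Let $C$ achieve gain $\gamma$ for $P$.
\begin{enumerate}
\item[(a)] $H$ vanishes on $G$ and fixes $K$, and $z-Hz\in G$ for all $z$. Hence $\dist_t(z,G)\le\|Hz\|_t\le\gamma\dist_t(z,G)$.
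\item[(b)] $\|Hz\|_t$ does not depend on $u(t)$, and
\[
|y(t)|\le\|Hz\|_t+\gamma\|z\|_{t-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The map $[-P\;\;I]$ has kernel $G$ and sends $(Cy,y)$ to $(I-PC)y$. It therefore takes the same value on $z$ and on $Hz$, and (a) follows from \eqref{eq:H}. For (b), $Hz$ is a causal function of $y-Pu$, whose values up to time $t$ do not involve $u(t)$. Split $z$ into its part $z'$ before $t$ and the remainder $z''$. The $y$-component of $(Hz'')(t)$ is $y(t)$, so $|y(t)|\le\|Hz\|_t+\|Hz'\|_t\le\|Hz\|_t+\gamma\|z\|_{t-1}$.
\end{proof}

\section{Problem Formulation}

We are given $N\ge2$ models $P_1,\dots,P_N$ with the same inputs and outputs, with repetitions allowed. Each $P_j$ is $\gamma$-stabilizable by a controller $C_j$, and $H_j$, $G_j$, $K_j$ are defined as above. The true plant is a strictly causal map $Q$, possibly nonlinear, and
\begin{equation}\label{eq:plant}
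y=Q(u-d_u)+d_y .
\end{equation}

\begin{definition}
The plant $Q$ is \emph{$\epsilon$-close} to $P_j$ if every trajectory $g=(v,Qv)$ satisfies $\dist_t(g,G_j)\le\epsilon\|g\|_t$ for all $t$.
\end{definition}

This is a directed gap condition of the kind used in \cite{georgiou}. It covers $Q=P_j(I+\Delta)$ for any causal $\Delta$ of gain at most $\epsilon$. For $\epsilon=0$ it means $Q=P_j$.

An adaptive controller is a sequence of functions $u(t)=f_t(y(0),\dots,y(t))$. It may depend on the models, on $\gamma$, and on $\epsilon$, but not on $Q$ or $d$.

\begin{definition}
The \emph{gain} of an adaptive controller is the least $\Gamma$ such that $\|z\|_t\le\Gamma\|d\|_t$ for all $t$, all $d$, and all $Q$ that are $\epsilon$-close to one of the models. The \emph{optimal gain} $\Gamma(N,\gamma,\epsilon)$ is the infimum of the gain over adaptive controllers, for the worst list of $N$ $\gamma$-stabilizable models. That is, we take the supremum of this infimum over all such lists, of all dimensions.
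\end{definition}

The definition allows no additive offset, so the learning transient is fully counted in the gain. We give lower bounds on $\Gamma(N,\gamma,\epsilon)$ in Section~\ref{sec:lower}, a controller in Section~\ref{sec:design}, and matching upper bounds in Section~\ref{sec:upper}.

\section{Lower and Upper Bounds on the Optimal Gain}

\subsection{Fundamental Limitations}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $\gamma\ge4$ and $0\le\epsilon\le1/2$. Then
\begin{enumerate}
\item[(a)] $\Gamma(N,\gamma,\epsilon)\ge(\gamma/4)^{\log_2N}$;
\item[(b)] $\Gamma(N,\gamma,\epsilon)\ge\frac12(\gamma/4)^{\epsilon^2N}$.
\end{enumerate}
Both bounds hold with finite-dimensional LTI models and plants. In (a), the models have finite impulse responses.
\end{theorem}

The proof is in the Appendix. In (a), internal delays hide one bit of the model's identity until the controller has had to act on it, and each such bit costs a factor $\gamma/4$. In (b), the unmodeled dynamics cancel every probe that is spread over too many models.

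\subsection{The Proposed Controller}\label{sec:design}

The controller has two tuning parameters, a number $\beta\in(0,1/2]$ and an integer $q\ge1$. Set
\begin{equation}\label{eq:const}
R=12\gamma^3,\qquad \rho=\frac1{48\gamma^4},\qquad \theta=\frac{\beta\rho}{14\sqrt q}.
\end{equation}
The controller runs in \emph{phases}. A phase has a start time $\tau$, a scale $E>0$, and a probability vector $\pi$ on the models. Let $z^-$ be the data before $\tau$, extended by zero, and let $z^+=z-z^-=(u^+,y^+)$. At its start, the phase selects a \emph{leader} $i$ and a \emph{probe} $p=(p_u,p_y)$ that vanishes before $\tau$ and has $\|p\|\le E$. It then applies
\begin{equation}\label{eq:law}
u^+=p_u+C_i(y^+-p_y).
\end{equation}

\subsubsection{Local Residual Tests}
By Lemma~\ref{lem:res}(b), all residuals $\|H_jz\|_t$ are known once $y(t)$ is measured. The phase \emph{ends} at the first $t\ge\tau$ with $\|H_iz\|_t>E$. At that time, model $j$ is declared \emph{valid} if
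\begin{equation}\label{eq:valid}
\|H_jz\|_t\le\theta E,
\end{equation}
and \emph{invalid} otherwise. The next phase starts at the same time $t$, before $u(t)$ is applied, and has scale $4\gamma E$.

\subsubsection{Global Selection}
For $t\ge\tau$, let $W_t$ be the Euclidean space of signals $(u,y)$ supported on $[\tau,t]$. Let $G_j^t\subset W_t$ consist of the elements of $G_j$ that vanish before $\tau$, truncated after $t$. Define $K_j^t$ from $K_j$ in the same way. The bounded continuations of the data that model $j$ would accept form the set
\[
X_j^t=\{w\in W_t:\|w\|\le RE,\ \|H_j(z^-+w)\|_t\le\theta E\}.
\]

\begin{definition}
Models $j$ and $k$ \emph{agree at time $t$} if $X_j^t\cap X_k^t\ne\emptyset$ and every unit vector in either of $G_j^t$, $G_k^t$ is within distance $\rho$ of the other subspace. Let $T(j,k)$ be the first $t\ge\tau$ at which they do not agree, with $T(j,k)=\infty$ if there is none.
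\end{definition}

The times $T(j,k)$ are symmetric in $j$ and $k$. They depend only on the models, on $E$, and on $z^-$, so they are known at the start of the phase. Model $j$ loses its majority at time
\begin{equation}\label{eq:Tj}
T_j=\inf\big\{t\ge\tau:\pi\{k:T(j,k)\le t\}\ge\tfrac12\big\}.
\end{equation}
The leader $i$ maximizes $T_j$ over the support of $\pi$. If $T_i=\infty$, the probe is zero. Otherwise, the models are arranged in pairs that stop agreeing by time $T_i$, and the probe combines one direction for each of at most $q$ pairs. Section~\ref{sec:halving} gives the construction. All ties are broken by a fixed rule.

\subsubsection{Weight Update}
The weights start uniform and are updated at the end of each phase by one of two rules. Let $L=\log_2(2N)$ and $\kappa=2^{16}\gamma^7$.

\emph{Rule A.} Take $q=2N$ and $\beta=1/(8L)$. Condition $\pi$ on the valid models, multiply by $1-\beta$, and add $\beta/N$ to every entry. If no model is valid, reset $\pi$ to uniform.

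\emph{Rule B.} Take $\beta=1/2$ and $q=\min\{2N,\lfloor(\kappa\epsilon)^{-2}\rfloor\}$, with $q=2N$ if $\epsilon=0$. Keep $\pi$ uniform on a set of survivors, and delete the invalid models from this set. When the set becomes empty, reset it to all $N$ models.

\begin{algorithm}[H]
\caption{The Proposed Controller}
\begin{algorithmic}
\State Apply $u=0$ until the first time $t$ with $y(t)\ne0$
\State $E\gets|y(t)|$, $\pi\gets$ uniform
\Loop
\State $\tau\gets t$; select the leader $i$ and the probe $p$
\While{$\|H_iz\|_t\le E$}
\State Apply $u(t)$ from \eqref{eq:law}; $t\gets t+1$; measure $y(t)$
\EndWhile
\State Test all models by \eqref{eq:valid}; update $\pi$; $E\gets4\gamma E$
\EndLoop
\end{algorithmic}
\end{algorithm}

The residuals at a given time are fixed finite numbers, while $E$ grows geometrically. Hence only finitely many phases start at any one time, and Algorithm~1 defines a deterministic causal controller.

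\subsection{Gain of the Proposed Controller}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Consider any $N\ge2$ $\gamma$-stabilizable models.
\begin{enumerate}
\item[(a)] If $\epsilon\le2^{-18}\gamma^{-7}/(L\sqrt N)$, then Algorithm~1 with Rule~A has gain at most
\[
(8\gamma)^{\log_2N+\log_2L+13}.
\]
\item[(b)] If $\epsilon\le2^{-16}\gamma^{-7}$, then Algorithm~1 with Rule~B has gain at most
\[
(4\gamma)^{6\log_2N+2^{37}\gamma^{14}\epsilon^2N+19}.
\]
\end{enumerate}
\end{theorem}

The numerical constants have not been optimized. Comparing Theorems~\ref{thm:lower} and~\ref{thm:upper} gives the growth of the optimal gain.

\begin{corollary}
For fixed $\gamma\ge4$ and $N\to\infty$,
\[
N^{\log_2\gamma-2}\le\Gamma(N,\gamma,0)\le N^{\log_2\gamma+3+o(1)}.
\]
As $N,\gamma\to\infty$ in any manner, $\Gamma(N,\gamma,0)=\gamma^{(1+o(1))\log_2N}$.
\end{corollary}

\begin{corollary}
Fix $\gamma>4$. Uniformly in $N\ge2$ and $0\le\epsilon\le2^{-16}\gamma^{-7}$,
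\[
\log\Gamma(N,\gamma,\epsilon)=\Theta(\log N+\epsilon^2N).
\]
In this range, the optimal gain is polynomial in $N$ if and only if $\epsilon=O(\sqrt{\log N/N})$.
\end{corollary}

\section{Proof for the Gain of the Proposed Controller}

The proof has two parts. First, the signals stay within a factor $4\gamma$ of the scale, and the correct model is valid once the scale is large compared with the disturbance. Second, no model can be valid in many consecutive phases. Together these facts bound the scale.

We say that a phase \emph{reaches} time $t\ge\tau$ if it has not ended before $t$. In that case, let $w_t\in W_t$ be the data on $[\tau,t]$, with $u(t)$ set to the value prescribed by \eqref{eq:law} whether or not it is applied.

\begin{lemma}\label{lem:size}
For any choice of leaders, and of probes with $\|p\|\le E$, the following hold in every phase.
\begin{enumerate}
\item[(a)] If the phase reaches $t$, then $\|z\|_{t-1}\le4\gamma E$. If it applies $u(t)$, then $\|z\|_t\le4\gamma E$.
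\item[(b)] If it reaches $t$ and $\|H_jz\|_t\le\theta E$, then $w_t\in X_j^t$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:true}
Let $Q$ be $\epsilon$-close to $P_\star$, with $32\gamma^3\epsilon\le\theta$. If a phase ends at time $t$ and $\theta E\ge8\gamma\|d\|_t$, then $P_\star$ is valid. Moreover, the first phase has $E\le4\gamma\|d\|_\tau$.
\end{lemma}

\begin{lemma}\label{lem:halve}
Let $n$ be the size of the support of $\pi$. There is a probe with $\|p\|\le E$ such that, whatever outputs are measured, if the phase ends then
\begin{equation}\label{eq:halve}
\pi\{\text{invalid models}\}\ge\frac{1-\beta}2\min\Big\{1,\frac q{2n}\Big\}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:count}
No model is valid in more than $\Phi$ consecutive phases, where
\[
\Phi=\begin{cases}\log_2N+\log_2L+6&\text{under Rule A},\\
5\log_2N+32\kappa^2\epsilon^2N+10&\text{under Rule B}.\end{cases}
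\]
\end{lemma}

These lemmas are proved in the four subsections below. We first show that they imply the theorem.

\begin{proof}[Proof (Theorem \ref{thm:upper})]
Under Rule A, \eqref{eq:const} gives $1/\theta\le2^{13}\gamma^4L\sqrt N$. Under Rule B, $\theta=1/(1344\gamma^4\sqrt q)\ge\kappa\epsilon/(1344\gamma^4)$. In both cases $32\gamma^3\epsilon\le\theta$, so Lemma~\ref{lem:true} applies.

Fix $t$ and let $D=\|d\|_t$. If no phase has started by time $t$, then $\|z\|_t=0$. Otherwise, number the phases from $0$, with scales $E_s=(4\gamma)^sE_0$, and let phase $k$ apply $u(t)$. By Lemma~\ref{lem:true}, $0<E_0\le4\gamma D$. Let $s_0$ be the first index with $\theta E_{s_0}\ge8\gamma D$. Then $s_0\ge1$, so $E_{s_0}\le4\gamma\cdot8\gamma D/\theta$.

Every phase $s$ with $s_0\le s<k$ has ended by time $t$, and $P_\star$ is valid in it by Lemma~\ref{lem:true}. Lemma~\ref{lem:count} gives $k\le s_0+\Phi$. By Lemma~\ref{lem:size}(a),
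\[
\|z\|_t\le4\gamma E_k\le\frac{8\gamma}\theta(4\gamma)^{\Phi+2}D .
\]
Under Rule A, the factor multiplying $D$ is at most
\[
2^{32}\gamma^{13}L\sqrt N\,(4\gamma)^{\log_2N+\log_2L}\le(8\gamma)^{\log_2N+\log_2L+13}.
\]
Under Rule B, $8\gamma/\theta\le2^{14}\gamma^5\sqrt N\le(4\gamma)^{7+\log_2N}$ and $32\kappa^2=2^{37}\gamma^{14}$, which gives (b).
\end{proof}

\subsection{Proof of Lemma \ref{lem:size}}

We show by induction on the phases that $\|z^-\|\le E$. In the first phase, $z^-=0$. Assume the bound for the current phase, and suppose that it reaches $t$. By \eqref{eq:law},
\begin{equation}\label{eq:inK}
w_t-p|_{[\tau,t]}\in K_i^t .
\end{equation}
Thus $(I-H_i)(z^-+w_t)=(I-H_i)(z^-+p)$ up to time $t$. The signals $z^-$ and $p$ have disjoint supports, so $\|z^-+p\|\le\sqrt2E$. Since $\sqrt2(1+\gamma)\le3\gamma$, we obtain
\begin{equation}\label{eq:size}
\|z^-+w_t\|\le3\gamma E+\|H_iz\|_t .
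\end{equation}
If $u(t)$ is applied, then $\|H_iz\|_t\le E$, and so $\|z\|_t\le4\gamma E$. Using this at time $t-1$, or using $\|z^-\|\le E$ when $t=\tau$, completes (a). It also gives the induction hypothesis for the next phase.

For (b), Lemma~\ref{lem:res}(b) applied to $H_j$ gives $|y(t)|\le E+4\gamma^2E$. With $u(t)$ replaced by zero, the data up to time $t$ therefore have norm at most $(4\gamma+1+4\gamma^2)E\le9\gamma^2E$. This replacement does not change the residuals, so $\|H_iz\|_t\le9\gamma^3E$. By \eqref{eq:size}, $\|w_t\|\le12\gamma^3E=RE$. Also $\|H_j(z^-+w_t)\|_t=\|H_jz\|_t\le\theta E$, so $w_t\in X_j^t$. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:true}}

Let $r=\|H_\star z\|_t$, and let $z'$ be the data up to time $t$ with $u(t)$ replaced by zero. Since $Q$ is strictly causal, \eqref{eq:plant} shows that $z'-d$ coincides with a trajectory of $Q$ up to time $t$. Lemma~\ref{lem:res} gives
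\begin{align*}
r&\le\gamma\big(\|d\|_t+\epsilon\|z'-d\|_t\big)\le2\gamma\|d\|_t+\gamma\epsilon\|z'\|_t,\\
\|z'\|_t&\le\|z\|_{t-1}+|y(t)|\le r+2\gamma\|z\|_{t-1}.
\end{align*}
Because $\gamma\epsilon\le1/2$, these imply
\begin{equation}\label{eq:r}
r\le4\gamma\|d\|_t+4\gamma^2\epsilon\|z\|_{t-1}.
\end{equation}
If the phase ends at $t$, then Lemma~\ref{lem:size}(a) yields $r\le4\gamma\|d\|_t+16\gamma^3\epsilon E\le\theta E$. At the start of the first phase, $\|z\|_{\tau-1}=0$. Lemma~\ref{lem:res}(b) and \eqref{eq:r} with $t=\tau$ then give $E=|y(\tau)|\le r\le4\gamma\|d\|_\tau$. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:halve}}\label{sec:halving}

We use three auxiliary lemmas. The first says that a model that agrees with the leader cannot be valid when the phase ends. The second says that two models that disagree cannot both be valid unless the probe lies in a thin slab. The third arranges the models in disagreeing pairs.

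For $v\in W_t$, the signal $H_jv$ vanishes before $\tau$. Hence Lemma~\ref{lem:res}(a) gives
\begin{equation}\label{eq:window}
\dist(v,G_j^t)\le\|H_jv\|_t\le\gamma\dist(v,G_j^t).
\end{equation}
In particular, the difference of two elements of $X_j^t$ is within $2\theta E$ of $G_j^t$.

\begin{lemma}\label{lem:agree}
If $j$ and $k$ agree at time $t$ and $w\in X_j^t$, then $\|H_k(z^-+w)\|_t\le E$.
\end{lemma}

\begin{proof}
Choose $w'\in X_j^t\cap X_k^t$ and let $v=w-w'$. The orthogonal projection $g$ of $v$ onto $G_j^t$ satisfies $\|v-g\|\le2\theta E$ and $\|g\|\le2RE$. Thus $\dist(v,G_k^t)\le2\theta E+2\rho RE$. By \eqref{eq:window},
\[
\|H_k(z^-+w)\|_t\le\theta E+2\gamma\theta E+2\gamma\rho RE\le E,
\]
since $2\gamma\rho R=1/2$ and $3\gamma\theta\le1/2$.
\end{proof}

\begin{lemma}\label{lem:slab}
If $j$ and $k$ do not agree at time $t$, then there are a unit vector $f\in W_t$ orthogonal to $K_i^t$ and a number $b$ such that
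\[
|\langle f,w\rangle-b|\le6\theta E/\rho\quad\text{for all }w\in X_j^t\cap X_k^t .
\]
\end{lemma}

\begin{proof}
If the intersection is empty, any unit vector orthogonal to $K_i^t$ will do. Otherwise, after exchanging $j$ and $k$ if necessary, some unit vector in $G_j^t$ is at distance more than $\rho$ from $G_k^t$. Let $\phi$ be its normalized component orthogonal to $G_k^t$. The projection of $\phi$ onto $G_j^t$ has norm greater than $\rho$. We can therefore write $\phi=\alpha g+\psi$, where $g\in G_j^t$ is a unit vector, $\alpha>\rho$, $\psi\perp G_j^t$, and $\|\psi\|\le1$.

Both $(G_j^t)^\perp$ and $K_i^t$ have dimension $l(t-\tau+1)$. The space $\mathbb Rg\oplus(G_j^t)^\perp$ has one more dimension, so it contains a unit vector $f$ orthogonal to $K_i^t$. Write $f=\alpha'g+\psi'$, with $|\alpha'|\le1$, $\psi'\perp G_j^t$, and $\|\psi'\|\le1$.

Fix $w'\in X_j^t\cap X_k^t$ and set $b=\langle f,w'\rangle$. For any $w$ in the intersection, $v=w-w'$ is within $2\theta E$ of both $G_j^t$ and $G_k^t$. Hence its inner products with $\phi$, $\psi$, and $\psi'$ are at most $2\theta E$ in absolute value. It follows that $|\langle g,v\rangle|\le4\theta E/\rho$, and then $|\langle f,v\rangle|\le4\theta E/\rho+2\theta E\le6\theta E/\rho$.
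\end{proof}

\begin{lemma}\label{lem:pair}
Let $\pi$ be a probability vector on the $n$ vertices of an undirected graph, with loops allowed. Suppose that the neighbors of every vertex have mass at least $1/2$. Then there is a probability distribution $\mu$ on ordered pairs of adjacent vertices that has at most $2n$ atoms and both marginals equal to $\pi$.
\end{lemma}

\begin{proof}
By the weighted form of Hall's theorem \cite{gale}, a distribution on adjacent pairs with these marginals exists if every vertex set $S$ has neighbors of total mass at least $\pi(S)$. This is immediate when $\pi(S)\le1/2$. When $\pi(S)>1/2$, every vertex has a neighbor in $S$, so the neighbors of $S$ have mass $1$. The feasible distributions form a polytope defined by nonnegativity and $2n$ equations. A vertex of this polytope has at most $2n$ nonzero entries.
\end{proof}

\begin{proof}[Proof (Lemma \ref{lem:halve})]
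Suppose first that the phase ends at a time $t<T_i$. By \eqref{eq:Tj}, the models that agree with $i$ at time $t$ have mass greater than $1/2$. If one of them were valid, Lemmas~\ref{lem:size}(b) and~\ref{lem:agree} would give $\|H_iz\|_t\le E$, and the phase would not end at $t$. They are therefore all invalid, and \eqref{eq:halve} holds. This argument works for every probe with $\|p\|\le E$, and it settles the case $T_i=\infty$.

Now let $T_i<\infty$. Join two models $j,k$ in the support of $\pi$ when $T(j,k)\le T_i$. The leader maximizes $T_j$, so the neighbors of every such model have mass at least $1/2$. Take $\mu$ from Lemma~\ref{lem:pair}. Let $A$ be the set of its $q$ heaviest atoms, or all its atoms if there are fewer. Then
\[
\mu(A)\ge\min\{1,q/(2n)\}.
\]
For $a=(j,k)\in A$, let $f_a$ and $b_a$ be given by Lemma~\ref{lem:slab} at time $T(j,k)$. Say that $p$ \emph{separates} $a$ if $|\langle f_a,p\rangle-b_a|>6\theta E/\rho$.

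To find the probe, let $\xi_a$ be independent standard Gaussian variables and consider
\[
p=\frac E{\sqrt{2q}}\sum_{a\in A}\xi_af_a .
\]
The mean of $\|p\|^2$ is at most $E^2/2$, so $\|p\|\le E$ with probability at least $1/2$. Each $\langle f_a,p\rangle$ is Gaussian with variance at least $E^2/(2q)$, so its density is at most $0.4\sqrt{2q}/E$. The probability that $p$ does not separate $a$ is thus at most
\[
\frac{12\theta E}\rho\cdot\frac{0.4\sqrt{2q}}E\le\frac{7\theta\sqrt q}\rho=\frac\beta2 .
\]
Conditioned on $\|p\|\le E$, the pairs in $A$ that are not separated have expected mass at most $\beta\mu(A)$. Hence some $p$ with $\|p\|\le E$ separates pairs of total mass at least $(1-\beta)\mu(A)$. This $p$ is the probe. It depends only on information available at the start of the phase.

It remains to treat a phase that ends at a time $t\ge T_i$. Suppose that both members of $a=(j,k)\in A$ are valid, and let $s=T(j,k)\le t$. Residuals are nondecreasing in time, so Lemma~\ref{lem:size}(b) gives $w_s\in X_j^s\cap X_k^s$. By \eqref{eq:inK} and $f_a\perp K_i^s$, we have $\langle f_a,p\rangle=\langle f_a,w_s\rangle$. Lemma~\ref{lem:slab} then shows that $p$ does not separate $a$. Every separated pair therefore has an invalid member. Both marginals of $\mu$ equal $\pi$, so
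\[
(1-\beta)\mu(A)\le2\pi\{\text{invalid models}\},
\]
which proves \eqref{eq:halve}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:count}}

Under Rule A, every weight is always at least $\beta/N$. By Lemma~\ref{lem:halve}, the valid models have mass at most $(1+\beta)/2$. The update thus multiplies the weight of a valid model by at least
\[
\frac{2(1-\beta)}{1+\beta}\ge2(1-2\beta)\ge2^{1-4\beta}.
\]
Weights are at most $1$, so a model is valid in at most
\[
\frac{\log_2(N/\beta)}{1-4\beta}\le(1+8\beta)\log_2(N/\beta)
\]
consecutive phases. Here $\log_2(N/\beta)=\log_2N+\log_2L+3\le3L$ and $8\beta=1/L$, which gives the claim.

Under Rule B, call the phases between two successive resets a \emph{round}. By Lemma~\ref{lem:halve}, a phase that starts with $n$ survivors deletes at least $\min\{n/4,q/8\}$ of them when it ends. In one round, at most $8N/q$ phases delete $q/8$ or more. At most $1+\log_{4/3}N\le1+2.5\log_2N$ phases delete a quarter or more. Since $8N/q\le4+16\kappa^2\epsilon^2N$, a round has at most $\Phi/2$ phases. Any run of more than $\Phi$ consecutive completed phases therefore contains a whole round, and every model is invalid at least once in a whole round. \hfill$\square$

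\section{Examples}

The following examples are analytic, and all have $\epsilon=0$.

\begin{itemize}
\item[(i)] \emph{Switching without probing.} Take the models \eqref{eq:act} with $a=\gamma/4\ge1$ and the candidate controllers $u=-e_jy$. Consider any supervisor that applies one candidate at a time, and feed it $y(0)=0$ and $y(t)=a^t$ for $t\ge1$. During the times $1,\dots,N-1$, some actuator $j$ is never used. The plant $P_j$ with the single disturbance $d_u(0)=-e_j$ produces exactly these outputs up to time $N$. The supervisor therefore has gain at least $(\gamma/4)^N$. Thus the polynomial bound of Theorem~\ref{thm:upper} cannot be reached by a better switching logic alone.

\item[(ii)] \emph{Sparse faults.} Suppose that an unknown set of at most $s$ out of $M$ sensors and actuators is dead, and that each resulting plant is $\gamma$-stabilizable. Then $N\le(M+1)^s$, and Theorem~\ref{thm:upper}(a) gives gain $(8\gamma)^{O(s\log(M+1))}$. For fixed $s$ and $\gamma$, this is polynomial in $M$.

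\item[(iii)] \emph{Process noise.} Let the plant be $y=P_ju+\omega$, where $\omega$ is the open-loop effect of process and sensor noise. Let $d$ be the trajectory $(u,y)$ that this noise produces in closed loop with $C_j$. By linearity, \eqref{eq:plant} holds with $Q=P_j$ and this $d$, under any controller. Theorem~\ref{thm:upper} then bounds the ratio between the signal norm under Algorithm~1 and the signal norm under the correct controller $C_j$, for every noise sequence and at every time.
\end{itemize}

\section{Conclusion}

We have shown that the optimal gain of output-feedback adaptive control with $N$ linear models is polynomial in $N$, of degree $\log_2\gamma+O(1)$. With unmodeled dynamics of small size $\epsilon$, its logarithm is of order $\log N+\epsilon^2N$. Three questions are not settled here. The additive constant in the degree is only known to lie between $-2$ and $3$. Our lower bounds use a number of inputs that grows with $N$, so LTI models with a fixed number of inputs may behave better. Finally, the times $T(j,k)$ involve an unbounded look-ahead through the known models, and we make no claim about computational cost.

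\appendices
\section{Proof of Theorem \ref{thm:lower}}

Let $a=\gamma/4\ge1$. We write $v=u-d_u$ for the input of the plant and $x=y-d_y$ for its output. In both constructions, the controller $C_j$ will give
\begin{equation}\label{eq:nom}
\|x\|_t\le\sqrt2a\|d\|_t,\qquad\|u\|_t\le\|y\|_t .
\end{equation}
These inequalities imply $\|z\|_t\le\sqrt2(1+\sqrt2a)\|d\|_t\le\gamma\|d\|_t$, so the models are $\gamma$-stabilizable. We need only consider adaptive controllers with finite gain. Taking $d=0$ shows that such a controller applies $u(0)=0$ when $y(0)=0$.

\begin{proof}[Proof (Theorem \ref{thm:lower}(a))]
Let $n=\lfloor\log_2N\rfloor$. For each $\sigma\in\{-1,1\}^n$, define a model with inputs $v_0,\dots,v_n$ and outputs $x_0,\dots,x_n$ by
\begin{align*}
x_0(t)&=av_0(t-1),\\
x_k(t)&=a\big[\sigma_kx_{k-1}(t-2^{k-1})+v_k(t-2^{k-1})\big],
\end{align*}
for $k=1,\dots,n$. There are $2^n\le N$ such models, and each has a finite impulse response. Under the controller $u_0=0$, $u_k=-\sigma_ky_{k-1}$, the output $x_0$ is a delayed copy of $-ad_{u,0}$. For $k\ge1$, the output $x_k$ is a delayed copy of $-a(\sigma_kd_{y,k-1}+d_{u,k})$. Hence \eqref{eq:nom} holds.

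Fix an adaptive controller. Let $d_{u,0}(0)=-1$ and let all other disturbance values be zero. Then $\|d\|=1$, $y=x$, $x(0)=0$, and $x_0(1)=a$.

The sign $\sigma_k$ enters the dynamics only through the term $\sigma_kx_{k-1}(t-2^{k-1})$, which is zero for $t\le2^{k-1}$. By induction on time, $y$ and $u$ up to time $2^{k-1}$ do not depend on $\sigma_k,\dots,\sigma_n$. We can therefore choose $\sigma_1,\dots,\sigma_n$ in order, so that the numbers $\sigma_kx_{k-1}(2^{k-1})$ and $u_k(2^{k-1})$ do not have opposite signs. Then
\[
|x_k(2^k)|\ge a\,|x_{k-1}(2^{k-1})|,\qquad k=1,\dots,n .
\]
Thus $|y_n(2^n)|\ge a^{n+1}\ge a^{\log_2N}$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:lower}(b))]
Consider plants with $N$ inputs and one output of the form
\begin{equation}\label{eq:act}
x(t+1)=a\big[x(t)+b^Tv(t)\big],\qquad x(0)=0,
\end{equation}
and let $P_j$ be the plant with $b=e_j$. The controller $u=-e_jy$ gives $x(t+1)=-a[d_y(t)+e_j^Td_u(t)]$, so \eqref{eq:nom} holds.

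Fix an adaptive controller and let $T=\lfloor\epsilon^2N\rfloor$. Feed the controller $y(0)=0$ and $y(t)=a^t$ for $1\le t\le T$. Let $\Pi$ be the orthogonal projection onto the span of its responses $u(1),\dots,u(T)$. Since $\sum_j|\Pi e_j|^2=\operatorname{rank}\Pi\le T$, some $j$ has $|\Pi e_j|\le\epsilon$.

Let $Q$ be the plant \eqref{eq:act} with $b=e_j-\Pi e_j$. Then $Q=P_j(I+\Delta)$, where $\Delta=-e_j(\Pi e_j)^T$ has norm at most $\epsilon$. Thus $Q$ is $\epsilon$-close to $P_j$, and $|b|\ge1/2$. Let $d_u(0)=-b/|b|^2$ and let all other disturbance values be zero. Then $\|d\|\le2$ and $y(1)=a$. Because $b$ is orthogonal to $u(1),\dots,u(T)$, induction gives $y(t)=a^t$ for $1\le t\le T+1$. The gain is therefore at least $a^{T+1}/2\ge a^{\epsilon^2N}/2$.
\end{proof}

\end{document}
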